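# Genus-One Stable Maps to Toric Varieties: Local Equations and Desingularization in Every Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Li proved that the moduli stack of genus one stable maps to projective space acquires normal crossing singularities after a blowup. We extend this to every smooth projective toric target, with no convexity assumption and in every characteristic, and we resolve each irreducible component of the moduli stack. In each genus $g\ge2$, by contrast, stable maps to toric varieties exhibit all singularities of finite type over $\mathbb Z$.

## 1. Introduction

Let $X$ be a smooth projective toric variety and let $\overline M_{g,k}(X,\beta)$ be its stack of stable maps, with universal family $(\pi,f)$. For $X=\mathbb P^r$ and $g=1$, Vakil and Zinger [VZ] desingularized the main component. Hu and Li [HL1] then showed, by deriving local equations, that the whole blown-up stack has normal crossings and that $\pi_*f^*\mathcal O(m)$, $m>0$, is locally free on each of its components.

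These results were given a logarithmic interpretation in [RSW1] and extended to genus two in [HLN, BC], always for projective space. Less is known for toric targets. Ranganathan, Santos-Parker and Wise [RSW2] constructed, over $\mathbb C$, a toroidal model of the principal component of the space of genus one *logarithmic* maps. Cobos Rabano and Mann [CM] studied the irreducible components of $\overline M_{0,k}(X,\beta)$. The blowups of [HL2, CMMP] diagonalize the direct images in every genus, but they need not be smooth.

This paper proves the theorem of Hu and Li for all smooth projective toric $X$ (Theorem 2.4). The direct images may be taken for any finite set of line bundles, of any sign, together with all nef line bundles. We also construct a birational desingularization of every irreducible component of $\overline M_{1,k}(X,\beta)$ (Theorem 2.5). Both results hold in every characteristic.

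The difficulty is that $f^*\mathcal O(D)$, for $D$ a toric divisor, can have negative degree on some components of the domain. The one-row matrix of [HL1] is then replaced by a matrix of arbitrary size. Its degeneracy loci involve torsion points, and the moduli stack can be generically non-reduced.

The proof has three stages.

First, every minor of the matrix is a theta function times a monomial in the node parameters, as in the classical determinant formula of Frobenius. This determines all the Fitting ideals (Theorem 2.7). It reduces the problem to an arrangement of subgroups in a power of the universal elliptic curve.

Second, we study normalized one-parameter degenerations of this arrangement. Outside finitely many characteristics the subgroups are smooth, and an explicit blowup suffices (Theorem 2.9). In general they are non-reduced and tangent to each other, and they degenerate further at supersingular curves. We show that the special fiber of a degeneration is nevertheless smooth wherever it is reduced, because it is covered by open orbits.

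Third, we pass from one-parameter degenerations to a global desingularization, using the reduced fiber theorem and destackification.

In characteristic zero, the bare existence statements also follow from [HL2] and Hironaka's theorem. What is new there is the formula for the Fitting ideals and the explicit blowup. In positive characteristic we know of no earlier proof of existence. General resolution theorems in positive characteristic have recently been announced (see [W]), and we do not use them.

We do not prove the corresponding theorems for $g\ge2$. We show instead that Murphy's law, in the sense of Vakil [V], holds for toric targets in each fixed genus $g\geq 2$ (Theorem 2.10). Theorem 2.5 in genus two would therefore resolve every singularity over $\overline{\mathbb F}_p$, locally in the smooth topology. For logarithmic maps, the appearance of all toric singularities was proved in [CNS].

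The results are stated in §2. In §3 we compute the Fitting ideals and find normal forms for them. In §4 we study degenerations. The desingularization theorems are proved in §5, and Murphy's law in §6.

We work over an algebraically closed field $\mathbf k$ of characteristic $p\ge0$. A *chart* of a stack is a smooth morphism to it from a scheme. Irreducible components carry their reduced structure, and projective morphisms of stacks are representable.

## 2. Desingularization of $\overline M_{1,k}(X,\beta)$

### The stack of weighted curves with line bundles

**2.1.** Put $\overline M=\overline M_{1,k}(X,\beta)$, $\Lambda=\operatorname{Pic}X$ and $T=\operatorname{Hom}(\Lambda,\mathbb G_m)$. A $T$-bundle $L$ is a multiplicative family of line bundles $L_\chi$, $\chi\in\Lambda$. Let $D_1,\dots,D_s\in\Lambda$ be the classes of the invariant prime divisors.

Fix any finite set $\Xi\subset\Lambda\setminus\{0\}$. We enlarge it so that it contains the $D_j$ and a class from the relative interior of each nonzero face of the nef cone.

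For an integer $n$, let $\mathfrak P$ be the stack of triples $(C,w,L)$. Here $C$ is a connected nodal curve of genus one, $L$ is a $T$-bundle with $\deg L_\chi=\chi\cdot\beta$, and $w$ assigns weights of total $n$ to the components $v$ of $C$, subject to
$$w(v)\ge|\deg_vL_\chi|+2\qquad(\chi\in\Xi).\tag{2.1}$$
As in [HL1], weights add when a node is smoothed, so (2.1) is an open condition. The stack $\mathfrak P$ is smooth, irreducible and of finite type.

**2.2.** Fix a relatively ample line bundle on the universal curve of $\overline M$. A large multiple of its multidegree satisfies (2.1) for $L_\chi=f^*\chi$. This fixes $n$ and a morphism $\overline M\to\mathfrak P$.

Let $\mathfrak S\to\mathfrak P$ parametrize sections of $\bigoplus_jL_{D_j}$. By [C], a map to $X$ is a $T$-bundle with such a section, subject to an open condition. Forgetting marked points of prestable curves is smooth. Hence
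$$\overline M\longrightarrow\mathfrak S\quad\text{is smooth.}\tag{2.2}$$
If a matrix $\varphi$ represents $R\pi_*\bigoplus_jL_{D_j}$ on a chart $V$ of $\mathfrak P$, then $\mathfrak S|_V$ is the subscheme $\{\varphi\,y=0\}$ of $V\times\mathbb A^m$.

### The desingularization theorems

**Definition 2.3.** A stack is *of normal crossing type* if, locally in the smooth topology, it is defined in an affine space by equations
$$y_i\,\xi_1^{b_{i1}}\cdots\xi_l^{b_{il}}=0,\qquad 1\le i\le m,$$
where the $y_i$ and $\xi_j$ are distinct coordinates.

The equations of [HL1] have this form. We allow multiplicities because $\overline M$ need not be reduced (Remark 6.3).

**Theorem 2.4.** *There is a projective birational morphism $\widetilde{\mathfrak P}\to\mathfrak P$, with $\widetilde{\mathfrak P}$ smooth, such that*
$$\widetilde M=\overline M\times_{\mathfrak P}\widetilde{\mathfrak P}$$
*is of normal crossing type and has smooth irreducible components. For the family over each component, $\pi_*f^*\chi$ is locally free whenever $\chi\in\Xi$ or $\chi$ is nef.*

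**Theorem 2.5.** *Every irreducible component $K$ of $\overline M$ admits a projective birational morphism $\widetilde K\to K$ with $\widetilde K$ smooth. For the family over $\widetilde K$, the sheaf $\pi_*f^*\chi$ is locally free whenever $\chi\in\Xi$ or $\chi$ is nef.*

### Local equations and the blowup centers

**2.6.** Let $\mathfrak P'\to\mathfrak P$ be the smooth cover parametrizing distinct smooth points $p_1,\dots,p_n$ of $C$, with $w(v)$ of them on $v$. Put $N=\Lambda\oplus\mathbb Z^n$, and let $\epsilon_i$ be the standard basis of $\mathbb Z^n$. For $a=(\chi;a_1,\dots,a_n)\in N$ put $M_a=L_\chi(\sum a_ip_i)$, and let
$$A=\{a\ne0:\ \chi\in\Xi\cup\{0\},\ a_i\in\{0,\pm1\},\ \deg M_a=0\}.$$

We work on a small chart and write $\zeta_e$ for the smoothing parameter of the node $e$. The *core* of a curve is its minimal subcurve of genus one. A separating node $e$ cuts off a rational tail, which over $\{\zeta_e=0\}$ forms a Cartier divisor $R_e$ on the universal curve $\mathcal C$.

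Let $\mathcal C\to\mathcal C^c$ contract all the tails. If $M$ is a line bundle and $m_e=\deg M|_{R_e}$, then $M(\sum m_eR_e)$ has degree zero on every tail. It is therefore the pullback of a line bundle $M^c$ on $\mathcal C^c$.

For $M$ of total degree zero, let $\theta(M)$ be the determinant of a square matrix representing $R\pi_*M$. It is defined up to a unit. For $a\in A$ put
$$\vartheta_a=\theta(M_a^c),\qquad \zeta^{(a)}=\prod_{e\text{ separating}}\zeta_e^{\,m_e(m_e+1)/2},\quad m_e=\deg M_a|_{R_e}.$$
Now displace each $p_i$ along the curve by a local coordinate $y_i$, keeping $(C,L)$ fixed, and expand $\vartheta_a$ as a power series in the $y_i$. Let $I_a$ be the ideal generated by its coefficients.

**Theorem 2.7.** *For $\chi\in\Xi$ and $j\ge0$,*
$$\operatorname{Fitt}_j(R^1\pi_*L_\chi)=\sum_a\zeta^{(a)}I_a,$$
*where $a=(\chi;a_1,\dots,a_n)$ runs over the elements of $A$ with at most $j$ entries $a_i$ equal to $+1$.*

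Formulas for $I_a$ are given in (3.2) and (3.4).

**2.8.** For a list of ideals, let $\mathbf e_m$ be the $m$-th elementary symmetric ideal, that is, the sum of the products of $m$ entries of the list.

Suppose the core is a cycle with components $1,\dots,\nu$, the node $e$ joining the components $e$ and $e+1$ modulo $\nu$. Let $s_e(a)$ be the degree of $M_a^c$ on the components $v>e$. Write
$$\prod_{e=1}^\nu\zeta_e^{\,s_e(a)+m}=\mu^+_{a,m}/\mu^-_{a,m}$$
with coprime monomials $\mu^\pm_{a,m}$, and put $\mathfrak c_a=\prod_{m\in\mathbb Z}(\mu^+_{a,m},\mu^-_{a,m})$. Almost all factors are the unit ideal. If the core is smooth, put $\mathfrak c_a=(1)$.

Call $p$ *good* if $p=0$, or if $N/\langle A'\rangle$ has no $p$-torsion for every $A'\subset A$. This excludes finitely many primes.

**Theorem 2.9.** *Suppose $p$ is good. Let $\mathfrak P_1\to\mathfrak P$ be a projective toroidal modification, relative to the divisor of non-separating nodes, such that $\mathfrak P_1$ is smooth and all $\mathfrak c_a$ are invertible on it. Write $I_a=\mathfrak c_aI'_a$ on $\mathfrak P_1$, and let $\mathfrak P_2$ be the blowup of the product of the elementary symmetric ideals of $(I'_a)_{a\in A}$.*

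*Then $\mathfrak P_2$ is smooth, and all $\zeta_e$ and $I_a$ become monomials in a normal crossing divisor on it. In Theorem 2.4 one may take for $\widetilde{\mathfrak P}$ any smooth projective toroidal modification of $\mathfrak P_2$ that makes this divisor simple and the ideals of Theorem 2.7 principal.*

Such toroidal modifications exist by the usual subdivision procedures [KKMS]. For the remaining primes our construction is not effective: it involves a fan and a root order whose existence is proved abstractly.

### Higher genus

Two pointed stacks are *smoothly equivalent* if some pointed scheme maps smoothly to both.

**Theorem 2.10.** *Let $g\ge2$, let $Y$ be a scheme of finite type over $\mathbb Z$, and let $y\in Y(\mathbf k)$. Then $(Y_{\mathbf k},y)$ is smoothly equivalent to a point of $\overline M_{g,0}(X,\beta)$ for some smooth projective toric $X$ and some $\beta$.*

## 3. The Structure of the Direct Image Sheaf

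### Proof of Theorem 2.7

**Lemma 3.1.** *Up to a unit, $\theta(M_a)=\zeta^{(a)}\vartheta_a$.*

*Proof.* The chart is smooth, and the two sides agree where there is no separating node. So it suffices to compare their orders at the generic point of $\{\zeta_e=0\}$, for $e$ separating. There $R=R_e$ is a projective line.

Since $a\ne0$, the bundle $M_a$ has no cohomology on the generic fiber. For a twist $M$ of $M_a$ by a multiple of $R$, the order of $\theta(M)$ is therefore the length of $R^1\pi_*M$. If $\deg M|_R=m$, then $M(R)|_R$ has Euler characteristic $m$. The sequence $0\to M\to M(R)\to M(R)|_R\to0$ gives
$$\operatorname{ord}\theta(M)=\operatorname{ord}\theta(M(R))+m.$$
By induction, for $m$ of either sign, $\operatorname{ord}\theta(M)=\operatorname{ord}\theta(M(mR))+m(m+1)/2$. Finally $\theta(M(mR))=\theta(M^c)$. ∎

*Proof of Theorem 2.7.* Write $L=L_\chi$. Let $P^+$ and $P^-$ be sets of pairwise disjoint smooth sections such that $L(P^+-P^-)$ is nontrivial of multidegree zero on the central fiber. This bundle has no cohomology, so $\pi_*L(P^+)\cong L(P^+)|_{P^-}$. Hence $R\pi_*L$ is represented by a matrix
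$$L(P^+)|_{P^-}\longrightarrow L(P^+)|_{P^+}.$$

Delete the rows in $Q^+\subset P^+$ and the columns in $Q^-\subset P^-$. What remains is the map $\pi_*L(P^+-Q^-)\to L(P^+)|_{P^+\setminus Q^+}$, which represents $R\pi_*L(Q^+-Q^-)$. Thus $F=\operatorname{Fitt}_j(R^1\pi_*L)$ is generated by the functions $\theta(L(Q^+-Q^-))$, taken over all $Q^\pm$ with $|Q^+|\le j$ and $\deg L(Q^+-Q^-)=0$.

By (2.1) we can choose $P^\pm$ among the $p_i$. Indeed, $|\deg_vL|$ points on each $v$ produce multidegree zero. If the resulting bundle is trivial, we twist it by the difference of two further points on one core component. So $F$ is generated by some of the $\theta(M_a)$ allowed in the theorem.

Conversely, the positive and negative parts of any allowed $a$ can be enlarged, étale locally, to such sets $P^\pm$. So all these $\theta(M_a)$ lie in $F$, and Lemma 3.1 gives $F=\sum_a(\zeta^{(a)}\vartheta_a)$.

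The ideals $F$ and $(\zeta^{(a)})$ do not change when the $p_i$ are displaced. Hence $\zeta^{(a)}I_a\subset F$. Since $\vartheta_a\in I_a$, the theorem follows. ∎

**Lemma 3.2.** *Up to order, the list $(I_a)_{a\in A}$ is independent of the points $p_i$.*

*Proof.* Consider two choices of points over a noetherian local base. The set $A$ is invariant under permutations, so we may assume that both choices put each $p_i$ on the same component.

Over an artinian quotient of the base, the possible positions of the $p_i$ on these components form a smooth scheme with irreducible fiber. A section of a line bundle on it that vanishes on the formal neighborhood of one section vanishes identically. So the two versions of $I_a$ vanish on the same artinian quotients, and they are equal. ∎

**3.3.** If $p>0$, let $\mathfrak h$ be the ideal of the Hasse invariant. It is the unit ideal at singular cores, and by Igusa's theorem it has simple zeros on $M_{1,1}$ [KM, §12.4]. If $p=0$, put $\mathfrak h=(1)$.

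We call the $(\zeta_e)$, the $I_a$ and $\mathfrak h$ the *basic ideals*. We pad the list of nodes with unit ideals to length $n$. By Lemma 3.2, the elementary symmetric ideals $\mathbf e_m$ of the basic ideals are globally defined on $\mathfrak P$.

We will use the following fact. If $J_1,\dots,J_l$ are nonzero ideals in a local domain and all their $\mathbf e_m$ are principal, then after reordering
$$\text{the }J_i\text{ are principal},\qquad J_1\supset\dots\supset J_l,\qquad \mathbf e_m=J_1\cdots J_m.\tag{3.1}$$
Indeed, $\mathbf e_l$ is invertible, so each $J_i$ is. Then $\mathbf e_1$ equals one of them, say $J_1$, and $\mathbf e_m=J_1\,\mathbf e_{m-1}(J_2,\dots,J_l)$. Now use induction.

### Normal forms

**3.4.** Let $\overline M_{1,\varepsilon}$ be Hassett's space [H] of genus one curves with $n$ points of weight $1/n$. Its curves have no rational tails, and its points may collide. Let $\mathfrak H$ be the stack of $T$-bundles on these curves. Sending $(C,w,L,p_i)$ to $(C^c,L^c,p_i^c)$ and $(C,p_i)$ defines an étale morphism
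$$\mathfrak P'\longrightarrow\mathfrak H\times_{\overline M_{1,\varepsilon}}\overline M_{1,n}.$$
So a chart $H$ of $\mathfrak H$ gives, étale locally, a chart $\widetilde H=H\times_{\overline M_{1,\varepsilon}}\overline M_{1,n}$ of $\mathfrak P'$.

The morphism $\widetilde H\to H$ is the relative Fulton–MacPherson compactification [FM]. We recall three of its properties near a point $x\in\widetilde H$.

(F1) It is the blowup of the product of the ideals of all the diagonals.

(F2) If $p_i^c=p_j^c$ at $x$, the equation $\vartheta_{\epsilon_i-\epsilon_j}$ of this diagonal pulls back to a unit times $\prod\zeta_e$, the product being over the tails that contain both points.

(F3) The locus where given separating nodes persist is the product of the Fulton–MacPherson blowup of a polydiagonal of $H$ with some spaces $\overline M_{0,m}$.

For each $i$, choose another point $p_{i'}$ on the same component at $x$, and put $\varrho_i=\vartheta_{\epsilon_i-\epsilon_{i'}}$. On $\widetilde H$ this is, up to a unit, the product of the $\zeta_e$ between $p_i$ and the core, which is the function of [HL1, §4].

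If $p_i$ is on a tail and $z$ is a coordinate on $\mathcal C^c$ at $p_i^c$, then $(z-z(p_i^c))/\varrho_i$ is a coordinate on $\mathcal C$ at $p_i$. If $p_i$ is on the core, then $\varrho_i$ is a unit. In both cases, displacing $p_i$ amounts to displacing $p_i^c$ by $\varrho_iy_i$. So near $x$ the ideal $I_a$ is pulled back from an ideal on $H$, which we denote by the same symbol.

**3.5. Smooth core.** Let $E\to S$ be the universal elliptic curve over an étale chart of $M_{1,1}$. We may take $H=\operatorname{Hom}(N,E)$, where $\phi(a)\in E$ is the sum of a divisor representing $M_a^c$. Then $\vartheta_a$ is the equation of $\phi(a)=0$. Displacement adds $\pm\varrho_iy_i$ to $\phi(a)$ in the group law. Hence
$$I_a=(\vartheta_a,\ \varrho_i:a_i\neq0).\tag{3.2}$$
This is the ideal of a subgroup of the form $\operatorname{Hom}(N/N',E)$.

**Lemma 3.6.** *Let $\phi_0\in H$ lie over a curve $E_0$ that is not supersingular, and put $N_0=\ker\phi_0$. There is a formally smooth map from the completion of $H$ at $\phi_0$ to $\operatorname{Hom}(N_0,\widehat{\mathbb G}_m)$ under which, for each $b\in N_0$, the kernel of the character $b$ pulls back to $\{\phi(b)=0\}$.*

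*Proof.* Over the completion of $S$, the formal group of $E$ is isomorphic to $\widehat{\mathbb G}_m$. We take the map $\phi\mapsto\phi|_{N_0}$.

Choose a basis $\eta_i$ of $N$ such that $N_0$ has a basis of the form $d_i\eta_i$, $i\le m$. Since $N/N_0\subset E_0(\mathbf k)$, at most one $d_i$ is divisible by $p$. For the other indices, the differential of $\phi(d_i\eta_i)$ along the fiber of $H\to S$ is a nonzero multiple of that of $\phi(\eta_i)$.

Suppose $d_i=d'p^j$ with $j>0$ and $p\nmid d'$. Then $d'\phi_0(\eta_i)$ has exact order $p^j$. On a first order deformation, $p^j$ times a lift of this point is the Serre–Tate parameter of the deformation, for a suitable generator of the Tate module [K, §2]. So the differential of $\phi(d_i\eta_i)$ is the pullback of a nonzero differential on $S$. The $m$ differentials are therefore independent. ∎

**3.7. Singular core.** Let the core be a cycle with $\nu$ nodes, and put $q=\zeta_1\cdots\zeta_\nu$. Its versal deformation is obtained from the Tate curve [DR, VII] with parameter $q$ by subdividing the node. The point with coordinate $c$ on the $v$-th component has Tate parameter $c\,\zeta_1\cdots\zeta_{v-1}$.

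For $\chi$ in a basis of $\Lambda$, represent $L_\chi^c$ by one moving point plus a fixed divisor supported at points $c=1$. This identifies a completed chart of $\mathfrak H$ with the completion of
$$\mathbb A^\nu\times\operatorname{Hom}(N,\mathbb G_m)\tag{3.3}$$
at a point with $\zeta=0$. We write $c^a$ for the character $a\in N$. We may take $\varrho_i=1-c^{\epsilon_i-\epsilon_{i'}}$.

Where $q\ne0$, the bundle $M_a^c$ has Tate parameter $z_a=c^a\prod_e\zeta_e^{s_e(a)}$. So there $\vartheta_a$ cuts out the sum of the divisors $q^mz_a=1$. Moreover no $\zeta_e$ divides $\vartheta_a$: at the generic point of $\{\zeta_e=0\}$ the curve is irreducible and $M_a^c$ is nontrivial. Hence, up to a unit,
$$\vartheta_a=\prod_m(\mu^-_{a,m}-c^a\mu^+_{a,m}),$$
where $m$ runs over a large finite interval. Consequently
$$I_a\text{ is generated by the coefficients of }\prod_m\bigl(\mu^-_{a,m}-\Delta_a\,c^a\mu^+_{a,m}\bigr),\qquad \Delta_a=\prod_i(1+\varrho_iy_i)^{a_i}.\tag{3.4}$$

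## 4. One-Parameter Degenerations

### Admissible lists of ideals

**4.1.** Let $Z$ be an integral variety with a list of ideals $J_1,\dots,J_l$. Zero ideals are always discarded from such a list. For $\gamma\in\mathbb N^l$, let $Z\langle\gamma\rangle$ be the normalization of
$$\operatorname{Spec}_Z\mathcal O_Z[t,J_1t^{-\gamma_1},\dots,J_lt^{-\gamma_l}].$$
It is universal among normal varieties dominating $Z\times\mathbb A^1$ on which $J_i\subset(t^{\gamma_i})$ for all $i$. Let $Z[\gamma]$ be the open subset where all these inclusions are equalities. A subscript $0$ denotes the fiber over $t=0$.

**Definition 4.2.** The list is *admissible at* $x\in Z(\mathbf k)$ if the following holds for every $\gamma$ and every closed point $\tilde x\in Z[\gamma]_0$ over $x$: if $Z[\gamma]_0$ is reduced at $\tilde x$, then it is smooth at $\tilde x$.

This is a normalized variant of Tevelev's schön condition [Tev]. For reducible $Z$ we treat each component separately. We record two remarks.

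(A1) Normalization commutes with smooth base change and, by excellence, with completion. So admissibility is local for the smooth topology. It depends only on the formal branches of $Z$ at $x$ and the ideals induced on them.

(A2) By Serre's criterion, a flat family over a smooth base with reduced fibers and normal generic fiber is normal. So if $Z[\gamma]_0$ is reduced at $\tilde x$, the base change of $Z[\gamma]$ by $t\mapsto t^m$ agrees near $\tilde x$ with $Z[m\gamma]$. In checking smoothness at $\tilde x$, we may therefore replace $\gamma$ by any multiple.

### Arrangements of subgroups

**Proposition 4.3.** *Consider the following two cases.*

(i) *$S=\operatorname{Spec}\mathbf k$ and $E=\mathbb G_m$.*

(ii) *$E\to S$ is as in 3.5, and the Hasse invariant is an étale coordinate $u$ on $S$ with a single zero.*

*Let $N$ be any lattice, $H=\operatorname{Hom}(N,E)$, and $Z$ an irreducible component of a subgroup $\operatorname{Hom}(N/N',E)$. Take any list of ideals of subgroups of this form, together with $(u)$ in case* (ii). *This list is admissible at every point of $Z$ in case* (i), *and at every point with $u=0$ in case* (ii).

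*Proof.* Let $\bar N$ be the torsion-free quotient of $N/N'$, and let $d$ be its rank. The group $\operatorname{Hom}(N/N',E)$ is flat over $S$, so $Z$ dominates $S$ and $\dim Z=d+\dim S$. The group $\operatorname{Hom}(\bar N,E)$ is smooth with connected fibers, so it acts on $Z$ by translation. Fix $\gamma$ and a point $\tilde x$ at which $Z[\gamma]_0$ is reduced.

*Step 1: setup.* In case (i), put $B=\mathbb A^1$ and $Y=Z\langle\gamma\rangle$. In case (ii), let $\kappa>0$ be the weight that $\gamma$ gives to $(u)$. Put
$$B=\{u=t^\kappa\bar u\}\subset S\times\mathbb A^1\times\mathbb G_m,$$
and let $Y\subset Z\langle\gamma\rangle$ be the open set where $u/t^\kappa$ is invertible. In both cases $Y$ maps to $B$ and contains $Z[\gamma]$ as an open subset.

Choose generators for the sublattices defining the subgroups in the list, omitting those of weight zero. We obtain elements $b_j\in N$ and integers $\gamma_j>0$ such that the remaining conditions defining $Y$ are
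$$\phi(b_j)\equiv0\pmod{t^{\gamma_j}}.\tag{4.1}$$

For an integer $s\ge0$, let $E(s)$ be the dilatation of $E_B$ whose points in $t$-flat schemes are the points congruent to $0$ modulo $t^s$ [BLR1, §3.2]. It is a smooth separated group scheme over $B$. For $s>0$ its fibers over $B_0$ are affine lines with coordinate $z/t^s$, where $z$ is a parameter of the formal group.

*Step 2: multiplication maps.* Suppose $p>0$. In case (i), $[p](z)=z^p$, and we put $\psi(s)=ps$. In case (ii), $[p](z)$ is a series in $z^p$ whose first coefficient is the Hasse invariant, and it has order $p^2$ modulo $u$. Thus
$$[p](z)=uz^p\cdot\text{unit}+z^{p^2}\cdot\text{unit},$$
and we put $\psi(s)=\min(\kappa+ps,\ p^2s)$.

In both cases $\psi$ is an increasing bijection of $\mathbb Q_{>0}$ with $\psi(s)\ge ps$. For $c\in\mathbb Q^*$, let $\psi_c$ be the $v_p(c)$-th iterate of $\psi$. If $p=0$, let $\psi_c$ be the identity. Put $\psi_0=\infty$.

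The formulas for $[p]$ show that, for integers $c\ne0$ and $s>0$, multiplication by $c$ extends to a homomorphism
$$[c]:E(s)\to E(\psi_c(s))\quad\text{with finite kernel on each fiber over }B_0.\tag{4.2}$$

*Step 3: an adapted basis.* Let $\bar b_j$ be the image of $b_j$ in $\bar N$, and let $\bar N_1$ be the saturation of the span of the $\bar b_j$. For $s\in\mathbb Q_{>0}$ put
$$F_s=\Bigl\{\sum c_j\bar b_j:\ c_j\in\mathbb Q,\ \psi_{c_j}(\gamma_j)\ge s\Bigr\}\subset\bar N_1\otimes\mathbb Q.$$
This is a decreasing chain of subgroups, and $cF_s=F_{\psi_c(s)}$.

We claim that $\bar N_1$ has a basis $\eta_1,\dots,\eta_{d'}$ such that $F_s=\bigoplus_i(F_s\cap\mathbb Q\eta_i)$ for all $s$. If $p=0$, the $F_s$ form a flag of subspaces and the claim is clear.

If $p>0$, they form a chain of $\mathbb Z_{(p)}$-lattices stable under $p^{\pm1}$, that is, the chain of balls of a $p$-adic norm. Any two $p$-adic norms have a common orthogonal basis [GI]. So $\bar N_1\otimes\mathbb Z_p$ has a basis adapted to the chain. Being adapted is an open condition and is unaffected by scaling a basis vector by a unit. Since $SL_{d'}(\mathbb Z)$ is dense in $SL_{d'}(\mathbb Z_p)$, the claim follows.

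Put $\delta_i=\max\{s:\eta_i\in F_s\}$ for $i\le d'$. Extend the $\eta_i$ to a basis of $\bar N$, and put $\delta_i=0$ for $i>d'$. Multiplying $\gamma$ by an integer multiplies $\kappa$ and all the $\delta_i$ by that integer. By (A2) we may assume that the $\delta_i$ are integers.

*Step 4: a group action.* Let $G=\prod_{i=1}^dE(\delta_i)$, the product being over $B$. It is smooth with connected fibers, and over $t\neq0$ it equals $\operatorname{Hom}(\bar N,E)$.

Write $\bar b_j=\sum_ic_{ji}\eta_i$. Since $\bar b_j\in F_{\gamma_j}$ and the basis is adapted, $\psi_{c_{ji}}(\delta_i)\ge\gamma_j$. By (4.2), evaluation at $b_j$ maps $G$ to $E(\gamma_j)$. So translation by $G$ preserves (4.1). Since $G\times_BY$ is normal, the universal property shows that $G$ acts on $Y$.

We claim that the stabilizers of points of $Y_0$ are finite. The morphism $Y\to H_B\times_B\prod_jE(\gamma_j)$ is equivariant, with $G$ acting on the target by translation. So it suffices to show that
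$$\Phi:G\to H_B\times_B\textstyle\prod_jE(\gamma_j)$$
has finite kernel on the fibers over $B_0$.

Let $g=(g_i)$ lie in this kernel. Then $g_i=0$ for $i>d'$. For $i\le d'$, write $\eta_i=\sum c_j\bar b_j$ with $\psi_{c_j}(\gamma_j)\ge\delta_i$, and let $c$ be a common denominator of the $c_j$. Then $\psi_{cc_j}(\gamma_j)\ge\psi_c(\delta_i)$. The identity
$$[c]\,g_i=\sum_j[cc_j]\,g(b_j)$$
of morphisms $G\to E(\psi_c(\delta_i))$ holds over $t\ne0$, hence everywhere. On the kernel of $\Phi$ its right side vanishes. By (4.2), $g_i$ has finitely many possible values. This proves the claim.

*Step 5: conclusion.* The fiber $Y_0$ has pure dimension $d+\dim S$. Its non-smooth locus is closed. It is invariant under $G$, because the action and the projection $G\times_BY\to Y$ are both smooth morphisms over $\mathbb A^1$. It is also invariant under the action of $\mathbb G_m$ that scales $t$.

The $G$-orbit of $\tilde x$ is irreducible of dimension $d$ and lies in one fiber over $B_0$. In case (ii), $\mathbb G_m$ acts on $\bar u$ with nonzero weight, so it moves this fiber. In both cases, then, the translates of $\tilde x$ are dense in an irreducible component of $Y_0$ through $\tilde x$.

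Since $Y_0$ is reduced at $\tilde x$, it is smooth at a general point of that component. Hence it is smooth at $\tilde x$. ∎

### Layers of $\mathfrak P$

**Definition 4.4.** A *layer* is an integral closed substack $\mathfrak Z\subset\mathfrak P$ that, near its generic point, is the common zero set of some of the $\zeta_e$ and $I_a$. In particular, $\mathfrak P$ is a layer.

**Proposition 4.5.** *Let $\mathfrak Z$ be a layer. The list consisting of the ideals $\mathbf e_m$ of 3.3 and the Fitting ideals of $R^1\pi_*L_\chi$, $\chi\in\Xi$, is admissible at every point of every chart of $\mathfrak Z$.*

*Proof.* By (A1) we may work near a point $x$ of a chart $\widetilde H$ as in 3.4. Let $Z$ be an irreducible component of the preimage of $\mathfrak Z$. It is a component of the zero set of those $\zeta_e$ and $I_a$ that vanish on it.

Below we identify two degenerations near a point by using their universal properties to map each to the other.

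*Step 1: passing to the basic ideals.* If the $\mathbf e_m$ are generated by powers of $t$ near a point, so are the nonzero basic ideals, by (3.1). Conversely, if the basic ideals are generated by powers of $t$, so are the $\mathbf e_m$ and, by Theorem 2.7, the Fitting ideals. So we may replace our list by the list of basic ideals.

*Step 2: removing the tails.* By (F3), the separating nodes that persist on $Z$ define a product $\widetilde H'\times Q$. Here $H'\subset H$ is a polydiagonal and $Q$ is a product of spaces $\overline M_{0,m}$.

The $I_a$, the ideal $\mathfrak h$ and the non-separating $\zeta_e$ come from $H'$. Hence $Z=Z_1\times Q$ locally. Here $Z_1$ is the strict transform of a component $Z_2$ of the zero set in $H$ of some $I_a$, some non-separating $\zeta_e$ and some diagonals.

The basic ideals coming from $Q$ form a normal crossing divisor, so they contribute a factor smooth over $\mathbb A^1$. We may therefore replace $Z$ by $Z_1$.

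On $Z_2$ take the list formed by the non-separating $\zeta_e$, the $I_a$, the ideal $\mathfrak h$, and the equations of the diagonals $p_i^c=p_j^c$ through the image of $x$. By (F2), these become powers of $t$ on $Z_1[\gamma]$. So $Z_1[\gamma]$ maps to some $Z_2[\gamma']$.

Conversely, $Z_2[\gamma']$ lifts to $\widetilde H'$ by (F1). Each remaining separating $\zeta_e$ is a ratio $\varrho_i/\varrho_j$ up to a unit, so it becomes a power of $t$. The two degenerations thus agree near the points in question, and it suffices to treat $Z_2$.

*Step 3: smooth core.* By (3.2), all the ideals other than $\mathfrak h$ define subgroups, and $Z_2$ is a component of a subgroup. If the core is supersingular, apply Proposition 4.3(ii). Otherwise apply Lemma 3.6, (A1) and Proposition 4.3(i).

*Step 4: singular core.* By (A1) we may take $H$ to be (3.3), with $I_a$ defined by (3.4). Let $O$ be the torus orbit containing the generic point of $Z_2$. It is itself a torus, whose coordinates are the $c$ and those $\zeta_e$ that do not vanish on $Z_2$.

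On $O$, a factor of (3.4) vanishes identically in $y$ either nowhere or along a subgroup. Hence $Z^\circ=Z_2\cap O$ is a component of a subgroup of $O$.

Let $\tilde x\in Z_2[\gamma]_0$ lie over our point. The nonzero $\zeta_e$ have weights $\ell_e>0$, and we substitute $\zeta_e=t^{\ell_e}\bar\zeta_e$. A character of $O$ that is constant on $Z^\circ$ is a unit at $\tilde x$, so it pairs to zero with $\ell$. Thus the cocharacter $\ell$ preserves $Z^\circ$, and $(\bar\zeta,c,t)$ defines a birational morphism $Z_2[\gamma]\to Z^\circ\times\mathbb A^1$.

After the substitution, a factor of (3.4) is either zero or, near $t=0$, a unit times a power of $t$. The only exception occurs when $\mu^\pm_{a,m}$ are both nonzero on $O$ and have the same order in $t$. This happens for at most one $m$, because $q$ is zero or has positive order.

The exceptional factor is a unit times $t^\tau(1-\lambda\Delta_a)$, where $\lambda$ is a character of $O$. The coefficients of $1-\lambda\Delta_a$ generate $(1-\lambda,\varrho_i:a_i\ne0)$.

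So near $t=0$, every nonzero ideal of the list becomes a power of $t$ times either the unit ideal or the ideal of a subgroup of $O$. Near $\tilde x$, the scheme $Z_2[\gamma]$ is therefore a degeneration of $Z^\circ$ with respect to subgroups, and Proposition 4.3(i) applies. ∎

## 5. Proofs of the Desingularization Theorems

### From degenerations to a desingularization

**5.1.** We use three general theorems.

(a) *Reduced fibers* ([BLR2, Theorem 2.1′]; see also [Tem]). Let $W\to S_0$ be a morphism of finite type to an integral variety, with geometrically reduced generic fiber. There are an alteration $S\to S_0$ and a finite morphism $W'\to W\times_{S_0}S$, which is an isomorphism on generic fibers, such that $W'\to S$ is flat with geometrically reduced fibers.

(b) *Alterations* [dJ, Theorem 4.1]. A variety with a proper closed subset has a smooth alteration on which the preimage of the subset is a simple normal crossing divisor.

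(c) *Destackification* [B, Theorem 1.2]. Consider a smooth stack of finite type, with finite inertia and diagonalizable stabilizers, carrying an ordered simple normal crossing divisor. There is a sequence of blowups in smooth centers and root constructions after which the coarse space is smooth and the total divisor induces a simple normal crossing divisor on it. The sequence is functorial for smooth stabilizer-preserving morphisms.

**Proposition 5.2.** *Let $\mathfrak Z$ be an integral stack of finite type, and let $J_1,\dots,J_l$ be nonzero ideals that are admissible at all points of its charts. There is a projective birational morphism $\widetilde{\mathfrak Z}\to\mathfrak Z$, with $\widetilde{\mathfrak Z}$ smooth, on which the $J_i$ become invertible and supported on a simple normal crossing divisor.*

*Proof.* Let $\mathfrak Z_1$ be the blowup of $J_1\cdots J_l$. The ideals, now invertible, define a morphism $\mathfrak Z_1\to\mathcal A=[\mathbb A^l/\mathbb G_m^l]$.

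Fix a smooth affine cover $Z\to\mathfrak Z$, and let $W$ be the normalization of $Z\times_{\mathfrak Z}\mathfrak Z_1\times_{\mathcal A}\mathbb A^l$. The morphism $W\to\mathbb A^l$ is $\mathbb G_m^l$-equivariant. Over the open torus it is a product with normal fiber.

Let $S\to\mathbb A^l$ be a morphism from a smooth variety whose generic point maps to the torus. Let $W_S$ be the normalization of the closure of the generic fiber in $W\times_{\mathbb A^l}S$. For the curve $t\mapsto t^\gamma$ this is $Z[\gamma]$, by the universal property.

Say that $S$ is *reducing* if $W_S\to S$ is flat with geometrically reduced fibers. Suppose $S$ is reducing and $S'\to S$ is another such variety over it. By (A2), $W_{S'}=W_S\times_SS'$, so $S'$ is reducing too.

By (a), (b) and (A2), there is a smooth reducing alteration $S\to\mathbb A^l$ on which the toric boundary pulls back to a simple normal crossing divisor. Each component of this divisor has a vector $b\in\mathbb N^l$, recording the orders of the coordinate functions along it. Each set of components with a common point spans a cone.

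Every arc $t\mapsto t^\gamma$ lifts to $S$ after a finite extension, so these finitely many cones cover $\mathbb R^l_{\ge0}$. The $l$-dimensional ones already cover it.

Consider an $l$-dimensional cone, spanned by $b_1,\dots,b_l$. Near a common point of the corresponding components, their equations $s_1,\dots,s_l$ are étale coordinates on $S$. In these coordinates the map $S\to\mathbb A^l$ is the monomial map $m_b:\mathbb A^l\to\mathbb A^l$ with columns $b_i$, multiplied by a morphism to $\mathbb G_m^l$.

By equivariance, this last factor does not change the pullback of $W$. So $m_b$ is reducing near the origin. By equivariance again, it is reducing everywhere.

Choose a projective regular subdivision $\Sigma$ of $\mathbb R^l_{\ge0}$, each of whose cones lies in one of these cones. Choose a positive integer $r$ divisible by all the determinants $\det(b_1,\dots,b_l)$. If $\tau_1,\dots,\tau_l$ generate a maximal cone of $\Sigma$, the monomial map $m_{r\tau}$ factors through some $m_b$. So it is reducing.

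Up to the torus action, each closed fiber of the resulting family over $\mathbb A^l$ is $Z[\gamma]_0$, where $\gamma$ is a sum of some of the $r\tau_i$. This fiber is reduced, hence smooth by admissibility. So the family is smooth over $\mathbb A^l$.

Let $\mathcal A'\to\mathcal A$ be the toric modification given by $\Sigma$, followed by the $r$-th root construction along all invariant divisors. The maps $m_{r\tau}$ lift to a smooth cover of $\mathcal A'$. Let $\mathfrak Y$ be the normalized strict transform of $\mathfrak Z_1$ under $\mathcal A'\to\mathcal A$. We have shown that $\mathfrak Y\to\mathcal A'$ is smooth. So $\mathfrak Y$ is smooth, and the $J_i$ are supported on a simple normal crossing divisor indexed by the rays of $\Sigma$.

Over a chart of $\mathfrak Z$, the stack $\mathfrak Y$ has finite inertia, with stabilizers in $\mu_r^l$ that are generically trivial. Apply (c) and take the coarse space. Smooth morphisms of charts induce smooth stabilizer-preserving morphisms, so the results descend to a birational morphism $\widetilde{\mathfrak Z}\to\mathfrak Z_1$.

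This morphism is projective. Indeed, $\Sigma$ is projective, normalization is finite, and blowups and root constructions induce projective morphisms of coarse spaces. ∎

### Proofs of Theorems 2.4 and 2.5

**5.3.** We use the diagonalization argument of [HL2]. Suppose all the ideals of minors of a matrix over a local domain are principal. Then one entry divides the others, and we can clear its row and column. By induction the matrix is equivalent to a diagonal one, whose nonzero entries are the successive quotients of the generators of these ideals. In particular, its kernel is a free direct summand.

**Lemma 5.4.** *For nef $\chi$, the Fitting ideals of $R^1\pi_*f^*\chi$ on $\overline M$ depend only on the face of the nef cone whose relative interior contains $\chi$.*

*Proof.* A nef line bundle on $X$ is globally generated. So locally $f^*\chi=\mathcal O(\mathcal D)$, where $\mathcal D$ is a relative effective divisor in the smooth locus. Then $R^1\pi_*f^*\chi$ is the cokernel of $\pi_*\mathcal O_{\mathcal D}(\mathcal D)\to R^1\pi_*\mathcal O$. This map is dual to $\pi_*\omega\to\pi_*(\omega|_{\mathcal D})$.

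A generator of $\pi_*\omega$ is pulled back from $\mathcal C^c$. By 3.4, along the smooth part of the component containing $p_i$ it is $\varrho_i$ times a local generator of $\omega$. So $\operatorname{Fitt}_1=(1)$, and $\operatorname{Fitt}_0$ is generated by the $\varrho_i$ of the components on which $f^*\chi$ has positive degree. This set of components depends only on the face. ∎

*Proof of Theorem 2.4.* Apply Propositions 4.5 and 5.2 to the layer $\mathfrak P$. On $\widetilde{\mathfrak P}$, the nonzero Fitting ideals of $R^1\pi_*L_\chi$, $\chi\in\Xi$, are generated by monomials in the equations $\xi_j$ of a simple normal crossing divisor.

By 5.3, the matrix $\varphi$ of 2.2 becomes diagonal, with nonzero entries $\xi^{b_i}$. The pullback of $\mathfrak S$ is then defined by the equations $y_i\xi^{b_i}=0$. By (2.2), $\widetilde M$ is of normal crossing type.

Let $K$ be an irreducible component of $\widetilde M$. Let $I$ index the components of the divisor that contain the image of $K$. On every local branch of $K$, exactly the $\xi_j$ with $j\in I$ vanish. So the branch is defined by
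$$\xi_j=0\quad(j\in I),\qquad y_i=0\quad(b_{ij}=0\text{ for all }j\in I).$$
Thus $K$ has one branch at each point, and this branch is smooth.

On $K$, the Fitting ideals for $\chi\in\Xi$ are locally principal. By Lemma 5.4 and the choice of $\Xi$, so are those for nef $\chi$. Now 5.3 shows that $\pi_*f^*\chi$ is locally free. ∎

*Proof of Theorem 2.5.* Let $\mathfrak Z$ be the closure of the image of $K$ in $\mathfrak P$. Let $h_j$ be the generic value of $h^1(L_{D_j})$ on $\mathfrak Z$, and let $\mathfrak Z'$ be the reduced locus where $h^1(L_{D_j})\ge h_j$ for all $j$.

Near the generic point of $\mathfrak Z$ these inequalities are equalities on $\mathfrak Z'$, so $\mathfrak S|_{\mathfrak Z'}$ is a vector bundle there. By (2.2), the generic point of $K$ maps to a generic point of $\mathfrak S$. Hence $\mathfrak Z$ is an irreducible component of $\mathfrak Z'$.

By Theorem 2.7, $\mathfrak Z'$ is locally a finite union of common zero sets of some $\zeta_e$ and $I_a$. So $\mathfrak Z$ is a layer, and Propositions 4.5 and 5.2 give a desingularization $\widetilde{\mathfrak Z}\to\mathfrak Z$.

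By 5.3, the kernel of $\varphi$ on $\widetilde{\mathfrak Z}$ is a subbundle. Its total space is a smooth closed substack of $\mathfrak S\times_{\mathfrak P}\widetilde{\mathfrak Z}$, and equals this stack over a dense open part of $\mathfrak Z$. By (2.2), its preimage in $\overline M\times_{\mathfrak P}\widetilde{\mathfrak Z}$ is smooth.

Let $\widetilde K$ be the connected component of this preimage that contains the generic point of $K$. Then $\widetilde K\to K$ is projective and birational. Local freeness follows from 5.3 and Lemma 5.4 as before. ∎

### Proof of Theorem 2.9

We use the following case of [L, Theorems 1.2 and 1.3]. Suppose finitely many subvarieties of a smooth variety have all their scheme-theoretic intersections smooth. Then the blowup of the product of the ideals of these intersections is smooth, and their preimage is a normal crossing divisor. The idea of preceding this blowup by a toric subdivision is that of De Concini and Gaiffi [DG].

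Let $H_1\to H$ be the modification induced by $\mathfrak P_1\to\mathfrak P$, and fix a point of $H_1$ over the given point of $H$. We claim that any sum of the $I'_a$ and of the ideals of diagonals defines a smooth subscheme there. For a smooth core this follows from (3.2), because $p$ is good.

For a singular core, $H_1$ is formally a product $\mathbb A^{\nu'}\times O$. Here $O$ is a torus, our point lies on $0\times O$, and $q$ vanishes at it. For each $a$, at most one of the monomials $q^mz_a$ is a unit at the point. If there is none, then $I'_a=(1)$. Otherwise this monomial is a character $\lambda_a$ of $O$, and (3.4) gives
$$I'_a=(1-\lambda_a,\ \varrho_i:a_i\ne0).$$

The character lattice of $O$ projects to $N$, sending $\lambda_a$ to $a$. If $\sum k_aa=0$, then $\prod\lambda_a^{k_a}$ is both a unit and a power of $q$, so it is trivial. Thus the span of any set of the $\lambda_a$ projects isomorphically onto some $\langle A'\rangle$. Since $p$ is good, the quotient by this span has no $p$-torsion, so the span defines a smooth subgroup of $O$. This proves the claim.

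Let $H_2\to H_1$ be the blowup of the product of all these sums. It is smooth, and the preimage of the arrangement together with the toric boundary is a normal crossing divisor. By (F1), $H_2$ maps to the Fulton–MacPherson blowup of $H_1$. By (F2), near our point the diagonals pull back there to the ideals $I'_{\epsilon_i-\epsilon_j}$.

By (3.1), making all sums of the $I'_a$ invertible is the same as making their elementary symmetric ideals invertible. So the charts of $\mathfrak P_2$ are locally isomorphic to $H_2$. The separating $\zeta_e$ are ratios of the $\varrho_i$, so they too are monomials.

By Theorem 2.7, the Fitting ideals on $\mathfrak P_2$ are monomial ideals. After the last modification, the proof of Theorem 2.4 applies unchanged. ∎

### Remark on genus zero

Theorems 2.4 and 2.5 also hold in genus zero. In the proof of Theorem 2.7, take $L(P^+-P^-)$ of multidegree $(-1,0,\dots,0)$. The minors are then determinants of cohomology of line bundles of degree $-1$. They are invertible wherever the curve is smooth, so they are monomials in the $\zeta_e$. The basic ideals reduce to the $(\zeta_e)$, which are clearly admissible on every boundary stratum, and the rest of the proof is the same.

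## 6. Stable Maps of Higher Genus

**Lemma 6.1.** *Let $\Lambda$ be any lattice, $T$ its dual torus, and $\chi_1,\dots,\chi_s\in\Lambda$. Let $\mathfrak S_g$ be the stack of connected nodal curves of genus $g$ with a $T$-bundle $L$ and sections of the $L_{\chi_j}$. Every $\mathbf k$-point of $\mathfrak S_g$ is smoothly equivalent to a point of some $\overline M_{g,0}(X,\beta)$ with $X$ smooth, projective and toric.*

*Proof.* For $\chi$ in a basis of $\Lambda$, write $L_\chi$ as a ratio of two very ample line bundles with vanishing $H^1$. These embed the curve in a product $X_1$ of projective spaces. Taking ratios defines a morphism from stable maps to $X_1$ to the stack of curves with $T$-bundles. It is smooth at this embedding, because the $H^1$ vanish.

Each $\chi_j$ determines a line bundle $F_j$ on $X_1$. The pullback of $\mathfrak S_g$ under this morphism is open in the stack of stable maps to the total space of $\bigoplus F_j$. This total space is open in the toric variety $X=\mathbb P(\mathcal O\oplus\bigoplus F_j)$. ∎

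**Lemma 6.2.** *Let $C=\Gamma\cup\Gamma'$ be a union of complementary subcurves meeting in $Q$, with $\Gamma$ connected. Let $L$ be a line bundle with $L|_\Gamma\cong\mathcal O(Q)$ and $H^0(L|_{\Gamma'}(Q))=0$, and let $\sigma$ be a nonzero section. Near $(C,L,\sigma)$, the stack of such triples is a $\mathbb G_m$-torsor over the smooth locus where the nodes $Q$ persist and $L|_\Gamma(-Q)$ stays trivial.*

*Proof.* We have $h^0(L)=1$, so $R\pi_*L$ is locally a map $\mathcal O\to\mathcal O^h$. The stack of triples is a $\mathbb G_m$-torsor over its zero scheme, which contains the smooth locus in the statement. It suffices to show that the two have the same tangent space.

Let $\tilde\sigma$ extend $\sigma$ to a first order deformation. Write a node of $Q$ as $xy=c\varepsilon$, where $x$ is a coordinate on $\Gamma$. Near this node, $\tilde\sigma\equiv x\cdot\text{unit}$ modulo $\varepsilon$.

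On $\Gamma'\setminus Q$ we therefore have $\tilde\sigma=\varepsilon\sigma'$, where $\sigma'$ is a section of $L|_{\Gamma'}(Q)$ whose polar part at the node is a unit times $c/y$. By hypothesis $\sigma'=0$. So every $c$ vanishes, and $\tilde\sigma$ trivializes the deformation of $L|_\Gamma(-Q)$. ∎

### Proof of Theorem 2.10

In the manner of Mnëv's theorem (see [V]), we build a point of a stack $\mathfrak S_g$ by adding basis elements and sections one at a time.

Let $C$ consist of two projective lines $C_1,C_2$ and three rational bridges $B_0,B_1,B_\infty$, where $B_\alpha$ joins the points $\alpha$ of $C_1$ and $C_2$. If $g>2$, attach a smooth curve of genus $g-2$ to $C_2$. Let $\Gamma_\alpha$ be the cycle formed by $C_1$, $C_2$ and the two bridges other than $B_\alpha$.

For each $\alpha$, add a line bundle $K_\alpha$ with a section as in Lemma 6.2 for $\Gamma=\Gamma_\alpha$. We take $K_\alpha$ of degree $-3$ on the components outside $\Gamma_\alpha$. The resulting deformation space is smooth, and all nodes persist on it.

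A line bundle $F$ of multidegree zero has gluing constants $(\lambda_0:\lambda_1:\lambda_\infty)$ along the bridges. Put $x(F)=\lambda_0/\lambda_\infty$ and $y(F)=\lambda_1/\lambda_\infty$. By Lemma 6.2, adding a nonzero section of $K_\alpha\otimes F$ imposes, up to a smooth factor, exactly the condition that $F|_{\Gamma_\alpha}$ stay trivial. So for any such $F$ in our lattice we can impose any of the equations
$$x(F)=1,\qquad y(F)=1,\qquad x(F)=y(F)$$
that holds at the base point.

A new basis element $F$ subject to $x(F)=y(F)$ provides a *variable* with values in $\mathbb G_m$. Tensor products provide monomials in the variables.

A new basis element $\mathcal O(z)$ with its canonical section provides a moving point $z\in C_1\setminus\{0,1,\infty\}$. Fix one such point $z_0$. With a suitable convention for the gluing constants,
$$x(\mathcal O(z-z_0))=z/z_0,\qquad y(\mathcal O(z-z_0))=(1-z)/(1-z_0).$$

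Let $a,b,c$ be monomials that satisfy, at the base point,
$$c=z_0a+(1-z_0)b.\tag{6.1}$$
Add a point $z$ and impose $z/z_0=a/c$ and $(1-z)/(1-z_0)=b/c$. Eliminating $z$ leaves exactly (6.1). So we can impose any system of equations of this form.

We may assume that $Y$ is affine, defined by polynomials with integer coefficients. Replace each coordinate by a difference of two variables that are nonzero at the base point. Multiply each polynomial by $\lambda-1$, where $\lambda\ne0,1$ is a further variable. This changes $Y_{\mathbf k}$ by a smooth factor. Each equation now has the form
$$\sum_{i=1}^l(m_i-m'_i)=0,\tag{6.2}$$
where the $m_i$ and $m_i'$ are monomials with coefficient one.

For each such equation, introduce variables $c_1,\dots,c_l$ and $s_0,\dots,s_{l-1}$. Put $s_l=s_0$, and impose
$$c_i=z_0m_i+(1-z_0)s_{i-1},\qquad c_i=z_0m'_i+(1-z_0)s_i\qquad(1\le i\le l).$$
These equations determine the $c_i$ and $s_1,\dots,s_{l-1}$, leave $s_0$ free, and reduce to (6.2). For a general value of $s_0$, all the new variables are nonzero at the base point.

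We have found a point of some $\mathfrak S_g$ that is smoothly equivalent to $(Y_{\mathbf k},y)$. Lemma 6.1 completes the proof. ∎

**Remark 6.3.** Suppose $p>0$. Apply Lemma 6.1 with $g=1$, $\Lambda=\mathbb Z$, $\chi_1=p$, a smooth curve and a nowhere vanishing section. It shows that the $p$-torsion scheme of the universal elliptic curve is a local model of some $\overline M_{1,0}(X,\beta)$. So generically non-reduced components, and singularities at supersingular curves, do occur in the setting of Theorems 2.4 and 2.5.
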